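# Which holomorphic tensors have a numerical character?

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that, among the cohomology groups of all bundles of holomorphic tensors, the Hodge groups and the spaces of pluricanonical forms are the only ones whose dimension is a deformation invariant. On logarithmic pairs, they are also the only ones whose jump loci in $\mathrm{Pic}^0$ always consist of torsion translates of subtori. In a sharp range, the same holds for arbitrary linear combinations.*

## §0. Introduction

Manifolds are complex, projective and connected. A *pair* $(X,\Delta)$ is a manifold with a reduced simple normal crossing divisor. A *family* is a smooth projective morphism onto a disc. A *torsion coset* is a translate of a complex subtorus of $\mathrm{Pic}^0(X)$ by a torsion point.

Our reference for Schur functors is [16]. For a partition $\lambda$ with $\ell(\lambda)$ non-zero parts we write $\Omega^\lambda_X=S^\lambda\Omega^1_X$, and similarly $\Omega^\lambda_X(\log\Delta)$. In dimension $n$, the partitions with $\lambda_1\le 1$ give the bundles $\Omega^p_X(\log \Delta)$, and those with $\lambda_1=\lambda_n=m$ give $m(K_X+\Delta)$. Our first result is this.

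**Theorem 1.** *Let $n\ge2$, let $\lambda$ be a partition with at most $n$ parts, and let $0\le q\le n$. The following are equivalent.*

*(a) For every pair $(X,\Delta)$ of dimension $n$ and every $k$, the set*
$$\{\rho\in \mathrm{Pic}^0(X): h^q(X,\Omega_X^\lambda(\log\Delta)\otimes\rho)\ge k\}$$
*is a finite union of torsion cosets.*

*(b) The number $h^q(X_t,\Omega^\lambda_{X_t})$ is constant in every family of $n$-folds.*

*(c) Either $\lambda_1\le1$, or $\lambda_1=\lambda_n$ and $q=0$.*

*If (c) fails, one of the sets in (a) has an isolated point of infinite order. One can take $\Delta=0$ in this example if $q\ge1$ or $\lambda_1>2\lambda_n$.*

New invariants might still arise through cancellations between different tensor bundles, as happens for Euler characteristics. The second result excludes this.

**Theorem 2.** *Let $\Phi(X,\rho)=\sum c_{\lambda,q}\,h^q(X,\Omega_X^\lambda\otimes\rho)$ be a finite sum with rational coefficients, in which $\ell(\lambda)+q<n$ for every term. The following are equivalent.*

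*(a) For every $n$-fold $X$, the level sets of $\Phi(X,\cdot)$ on $\mathrm{Pic}^0(X)$ are finite Boolean combinations of torsion cosets.*

*(b) The number $\Phi(X_t,\mathcal O)$ is constant in every family of $n$-folds.*

*(c) We have $c_{\lambda,q}=0$ whenever $\lambda_1\ge2$.*

There is no bound on $|\lambda|$. The condition $\ell(\lambda)+q<n$ cannot be replaced by $\ell(\lambda)+q\le n$, because of the plurigenera.

Section 1 reduces Theorem 1 to surfaces and constructs the required examples. Section 2 uses one of these examples to prove Theorem 2. Section 3 gives some consequences and says what remains open.

Our starting point is the theorem of F. Campana, V. Koziarz and M. Păun [6] that a numerically effective log canonical divisor is $\mathbb Q$-effective. Its proof rests on property (a) for holomorphic forms, which is due to Green–Lazarsfeld [8] and Simpson [21], and was extended by Budur [4] and Kawamata [11]. The corresponding property (b) for pluricanonical forms is Siu's theorem [22]. Both have recently been carried over to Kähler families [13], [10].

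The motivation of [6] was the abundance conjecture, for which a proof has been announced in [17]. We neither use nor improve that work. Our results are of a narrower, converse kind: they determine how far the theorems of Simpson, Siu and [6] extend.

Several counterexamples were known. Bogomolov and de Oliveira [2] gave a negative answer to Păun's question whether the numbers $h^0(S^m\Omega^1\otimes K)$ are deformation invariant. Brotbek [3] and Etesse [7] found examples for symmetric differentials among complete intersections. Shibata and Lombardi–Popa–Schnell showed that (a) can fail for higher cohomology of pluricanonical bundles, see [14, Example 11.2]. We know of no earlier classification, and of no earlier result on linear combinations.

Symmetric differentials on elliptic surfaces have been studied by Sakai [18] and by Höring–Peternell [9], and the computations in 1.C and 1.E are of the same type as theirs. The idea of treating linear combinations by a multiplicative generating series comes from the work of Kotschick and Schreieder on Hodge numbers [12]. The use of a free quotient to isolate a character goes back to Serre [19].

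## §1. Proof of Theorem 1

Condition (c) implies the other two by known results.

Hodge numbers are constant in families by Hodge theory, and plurigenera are constant by [22]. This gives (b).

Property (a) for $H^0(X,m(K_X+\Delta))$ is [20, Theorem 1.3]; see also [10, Proposition 2.2]. For logarithmic forms it is contained in [4], and it can also be seen as follows. View $\rho$ as a unitary local system. By [23],
$$\sum_{p+q=j}h^q(X,\Omega^p_X(\log\Delta)\otimes\rho)=\dim H^j(X\setminus\Delta,\rho).$$
By [5], the jump loci of the right-hand side are finite unions of torsion translates of real subtori of $\mathrm{Pic}^0(X)$. These subtori are complex, because the loci are analytic. Finally, each irreducible component of a jump locus of one summand is a component of a jump locus of the sum, see [6, proof of Lemma 1].

From now on we assume that (c) fails. This means that $\lambda_1\ge2$, and that $q\ge1$ or $\lambda_1>\lambda_n$.

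A *peak* of a function on a manifold of positive dimension is a strict local maximum. A peak remains one when we add an upper semicontinuous function with integer values. We must produce two peaks of $h^q$: one at a point of infinite order of $\mathrm{Pic}^0(X)$, and one at the centre of a family. We write line bundles additively when convenient.

**1.A** *Reduction to surfaces*

Let $(S,D)$ be a pair of dimension $2$ and $A$ an abelian variety of dimension $n-2$. Put $(X,\Delta)=(S\times A,D\times A)$. Then $\Omega^1_X(\log\Delta)$ is the direct sum of the pull-back of $\Omega^1_S(\log D)$ and a trivial bundle.

The module $S^\lambda\mathbb C^n$ contains a vector of weight $(\lambda_1,\lambda_n,\lambda_2,\dots,\lambda_{n-1})$. No weight has first entry larger than $\lambda_1$, so this is a highest weight vector for $GL_2\subset GL_n$. Hence $\Omega^\lambda_X(\log\Delta)$ has the pull-back of $\Omega^\mu_S(\log D)$ as a direct summand, where
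$$\mu=(\lambda_1,\lambda_n).$$

By the Künneth formula, $h^q(X,\Omega_X^\lambda(\log\Delta)\otimes(\rho\boxtimes\alpha))$ is a sum of upper semicontinuous functions. One of them is
$$h^i(S,\Omega_S^\mu(\log D)\otimes\rho)\cdot h^{q-i}(A,\alpha).$$
If $0\le q-i\le n-2$, the second factor is positive for $\alpha=0$ and zero otherwise. So a peak of the first factor at $\rho_0$ gives a peak at $(\rho_0,0)$. The same argument applies to a family $S_t\times A$.

We take $i=\min(q,2)$, and we write $\mu=(a+b,b)$, so that $\Omega_S^\mu=S^a\Omega^1_S\otimes bK_S$.

**1.B** *The case $q\ge1$*

Let $B$ be an elliptic curve, $\eta\in\mathrm{Pic}^0(B)$, and $f:S=\mathbb P(\mathcal O\oplus\eta)\to B$. A flat connection on $\eta$ splits the cotangent sequence. Thus $\Omega^1_S\simeq\mathcal O\oplus K_S$, and
$$\Omega_S^\mu\simeq\bigoplus_{j=\mu_2}^{\mu_1}jK_S.\tag{1}$$
For $j\ge0$ we have $f_*(-jK_S)=\bigoplus_{|u|\le j}u\eta$ and $R^1f_*(-jK_S)=0$. With Serre duality this gives, for $i=1,2$,
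$$h^i(S,(j+1)K_S+\rho)=h^{2-i}(S,-jK_S-\rho)=\#\{u\in\mathbb Z:|u|\le j,\ u\eta=\rho\}.\tag{2}$$

Take $j=\mu_1-1\ge1$. If $\eta$ has infinite order, then (2) has a peak at $\rho=\eta$. If $\rho=0$ and $\eta$ moves in a small disc centred at $0$, then (2) has a peak at $\eta=0$. This settles the case $q\ge 1$. $\square$

In the remaining case $q=0$, we have
$$a\ge1,\qquad b\ge0,\qquad a+b\ge2.$$

**1.C** *A family in which $h^0$ jumps*

Choose a non-zero $r\in H^0(\mathbb P^1,\mathcal O(4))$, and $s\in H^0(\mathbb P^1,\mathcal O(6))$ with simple zeros. Let $R_t\to\mathbb P^1$ be the Weierstrass fibration
$$y^2=x^3+t\,r(u)\,x+s(u).$$
The surface $R_0$ is smooth, hence so is $R_t$ for small $t$.

On $R_0$, the local substitution $x'=xs^{-1/3}$, $y'=ys^{-1/2}$ identifies the smooth fibres with the curve $y'^2=x'^3+1$. Therefore the rational form
$$\theta=s^{-1/6}\,\frac{dx'}{y'}=\frac1y\Big(dx-\frac{x\,ds}{3s}\Big)$$
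is regular outside finitely many fibres, and it is non-zero on the general fibre. We regard it as a section of $\Omega^1_{R_0}\otimes\mathcal O_{\mathbb P^1}(c)$ for some $c\ge1$.

Let $B\to\mathbb P^1$ be a double cover of genus $g>c$, unramified over the zeros of $s$. Let $L$ be the pull-back of $\mathcal O(1)$, so that $K_B=(g-1)L$. For small $t$, the surfaces $f:S_t=R_t\times_{\mathbb P^1}B\to B$ form a family, with $K_{S_t}=f^*(K_B+L)$. Put $N=aK_B+b(K_B+L)$. The fibres of $f$ are reduced, so
$$f^*N\subset\Omega^\mu_{S_t}$$
is a subbundle outside a finite set.

Let $t\ne0$. The function $r^3/s^2$ is not constant, since $s$ has simple zeros. So the Kodaira–Spencer class of a general fibre $F$ is non-zero, and $\Omega^1_{S_t}|_F$ is the non-split extension of $\mathcal O_F$ by $\mathcal O_F$. By Atiyah [1], each symmetric power of this bundle has a one-dimensional space of sections. Hence every section of $\Omega^\mu_{S_t}$ lies in $f^*N$ along the general fibre, and therefore everywhere. Thus
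$$h^0(S_t,\Omega^\mu_{S_t})=h^0(B,N).$$

Let $t=0$. Since $a+b-1\ge1$ and $g-1\ge c$, the line bundle $N-K_B-cL$ is a non-negative multiple of $L$. Take a non-zero section $\beta$ of it. The product $\theta\cdot f^*\beta$ is a section of $\Omega^\mu_{S_0}$. It does not lie in $f^*N$, because $\theta$ is not proportional to $du$. Hence $h^0(S_0,\Omega^\mu_{S_0})>h^0(B,N)$, and (b) fails. $\square$

**1.D** *A pair on which $h^0$ jumps at a point of infinite order*

Let $B$ be an elliptic curve with origin $o$. Let $P$ be a reduced divisor of degree $a+b-1$ on $B\setminus\{o\}$, chosen so that $P-(a+b-1)o$ has infinite order.

Let $f:S\to B$ be obtained by blowing up $B\times\mathbb P^1$ at the points of $P\times\{0\}$. Let $D$ be the sum of $f^{-1}(o)$ and the strict transforms of $B\times\{0\}$ and $B\times\{\infty\}$. Then $K_S+D=f^*(o)$ and $\mathrm{Pic}^0(S)=\mathrm{Pic}^0(B)$.

We compute $V=f_*\Omega_S^\mu(\log D)$. Let $w$ be the coordinate of $\mathbb P^1$ and put $\alpha=dw/w$. Over $B\setminus P$ we have
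$$\Omega^1_S(\log D)=f^*\big(K_B(o)\oplus\mathcal O\cdot\alpha\big).$$
For $0\le j\le a$, let $V_j\subset V$ be the subbundle of tensors of degree at most $j$ in $\alpha$.

Near a point of $P$, take a local coordinate $x$ on $B$ vanishing there, and put $\beta=dx/x-\alpha$. The fibre has two components, both of multiplicity one. The forms $\alpha$ and $x\beta$ are a frame of $\Omega_S^1$ at the general point of the strict transform of the original fibre. The forms $x\alpha$ and $\beta$ are a frame at the general point of the exceptional curve. Regularity can be tested at these two general points, so $V$ has the local basis
$$x^{\max(i,a-i)}\alpha^i\beta^{a-i},\qquad 0\le i\le a.$$

It follows that the tensors
$$\tau_j=x^{a-\lfloor j/2\rfloor}(\alpha+\beta)^{a-j}\alpha^{\lceil j/2\rceil}\beta^{\lfloor j/2\rfloor},\qquad 0\le j\le a,$$
are sections of $V$. The tensor $\tau_j$ has degree $j$ in $\alpha$, with leading term $\pm x^{\lceil j/2\rceil}dx^{a-j}\alpha^j$. So the $\tau_j$ are independent. Since
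$$\sum_j\big(a-\lfloor j/2\rfloor\big)=\sum_i\max(i,a-i),$$
their determinant in the first basis is a non-zero constant, and they form a basis as well. We conclude that
$$V_j/V_{j-1}\simeq\mathcal O_B\big((a+b-j)\,o-\lceil j/2\rceil P\big).$$

This line bundle has degree $a+b>0$ for $j=0$, degree $0$ for $j=1$, and negative degree for $j\ge2$. Therefore
$$h^0(S,\Omega_S^\mu(\log D)\otimes\rho)=a+b+h^0\big(B,(a+b-1)o-P+\rho\big).$$
This function has a peak at $\rho=P-(a+b-1)o$, and (a) fails. $\square$

**1.E** *Removing the boundary*

The next surfaces will also be the basis of Section 2. Let $B$ be a curve of genus $g\ge2$, let $k\ge2$, and let $\eta\in\mathrm{Pic}^0(B)$. Put
$$L=(k-1)K_B+\eta.$$
As $\deg 2L\ge2g$, the system $|2L|$ has a reduced member. It defines a double cover $C\to B$ with involution $\iota$, whose anti-invariant functions form the line bundle $-L$.

Fix an elliptic curve $F$. Let $f:S_\eta\to B$ be the minimal resolution of $(C\times F)/(\iota,-1)$. Since $H^1(B,2L)=0$, this construction gives a family when $\eta$ moves in a small disc.

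**Lemma 1.** *For $\mu=(a+b,b)$ with $a\ge0$ and $b\in\mathbb Z$, we have*
$$f_*\Omega^\mu_{S_\eta}\simeq\bigoplus_{i=-b}^{a-b}\big((a-ik)K_B-i\eta\big).$$

*Proof.* The quotient has only ordinary double points, so $K_{S_\eta}=f^*(K_B+L)$. By the projection formula, it is enough to show that
$$f_*S^a\Omega^1_{S_\eta}=S^a\big(K_B\oplus(-L)\big).$$
Here $-L$ stands for the products of anti-invariant functions with a non-zero $1$-form $dy$ on $F$. Away from the branch points this is clear.

Near a branch point, take a coordinate $w$ on $C$ with $\iota(w)=-w$. A local section of the left-hand side pulls back to an invariant tensor on $C\times F$, which extends over the fixed points by Hartogs' theorem. As $F$ is compact, it has the form
$$\sum_jc_j(w)\,dw^{a-j}dy^j.$$
Centre $y$ at a fixed point. Then $x=w^2$ and $v=y/w$ are coordinates at the general point of the corresponding exceptional curve, and
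$$w\,dw=\tfrac12dx,\qquad w\,dy=x\,dv+\tfrac12v\,dx.$$

The coefficient of $dx^a$ in our tensor is $(2w)^{-a}\sum_jc_j(w)v^j$. So regularity forces $w^a$ to divide every $c_j$. Conversely, an invariant tensor with this property is a polynomial in the regular forms $w\,dw$ and $w\,dy$, with coefficients holomorphic in $x$. These two forms generate $K_B$ and $-L$. $\square$

For $\mu=(1,0)$ the lemma gives $h^0(\Omega^1_{S_\eta})=g$, so $\mathrm{Pic}^0(S_\eta)=\mathrm{Pic}^0(B)$.

Suppose now that $q=0$ and $\lambda_1>2\lambda_n$. Then $a>b$, and hence $a\ge2$. Take $k=a$ and $\eta$ of infinite order. The summand with $i=1$ in Lemma 1 is $-\eta$. So $h^0(S_\eta,\Omega^\mu_{S_\eta}\otimes\rho)$ has a peak at $\rho=\eta$. This completes the proof of Theorem 1. $\square$

## §2. Proof of Theorem 2

The terms with $\lambda_1\le1$ satisfy (a) and (b), and both properties pass to linear combinations. So (c) implies (a) and (b).

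For the converse, we subtract those terms. We assume that $\Phi$ satisfies (a) or (b), that it involves only partitions with $\lambda_1\ge2$, and that its coefficients are not all zero. We will reach a contradiction.

**2.A** *A generating series*

Let $\Lambda=\mathbb Q[h_1,h_2,\dots]$ be the ring of symmetric functions, with its basis of Schur functions $s_\lambda$; thus $h_k=s_{(k)}$. We grade $\Lambda[z]$ by $\deg(s_\lambda z^q)=|\lambda|+q$ and work in its completion. The notation $P+\cdots$ means a homogeneous element $P$ plus terms of higher degree. Put
$$H(X,\rho)=\sum_{\lambda,q}h^q(X,\Omega^\lambda_X\otimes\rho)\,s_\lambda z^q,\qquad H(X)=H(X,\mathcal O).$$
Then $\Phi(X,\rho)=\varphi(H(X,\rho))$, where $\varphi$ is the linear form with $\varphi(s_\lambda z^q)=c_{\lambda,q}$.

The Littlewood–Richardson coefficients describe both the decomposition of $S^\lambda(V\oplus W)$ and the product of Schur functions. By the Künneth formula, $H$ is therefore multiplicative on products of manifolds.

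Let a finite abelian group $G$ act on a manifold $M$, and let $\chi$ be a character of $G$. We define $H_\chi(M)$ in the same way as $H(M)$, using the $\chi$-isotypic parts of the cohomology groups. Characters are written additively, so $H_0(M)$ records the invariants.

A *series of dimension $e$* is a rational linear combination of series $H_0(M)$ with $\dim M=e$; the groups may vary. Dimensions add under products.

**Lemma 2.** *There are series of dimension $1$ of each of the forms*
$$1+\cdots,\qquad (h_1+z)+\cdots,\qquad h_k+\cdots\quad(k\ge2),$$
*and there is a series of dimension $2$ of the form $h_1z+\cdots$.*

*Proof.* Let $F$ be an elliptic curve. With trivial groups, we have
$$H(\mathbb P^1)=1+\cdots,\qquad H(F)-H(\mathbb P^1)=(h_1+z)+\cdots,$$
$$H(\mathbb P^1\times\mathbb P^1)-H(\mathbb P^2)=h_1z+\cdots.$$

Now fix two points $p,p'$ on a curve $\Gamma$ of genus $2$. For $r\ge1$, let $C_r\to\Gamma$ be a cyclic cover of degree $r$, totally ramified over $p$ and $p'$ and unramified elsewhere. The invariant part of the direct image of $jK_{C_r}$ is
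$$jK_\Gamma+\big(j-\lceil j/r\rceil\big)(p+p').$$
For $j=0,1$ this does not depend on $r$, and for $j\ge2$ it has no $H^1$. By Riemann–Roch,
$$H_0(C_k)-H_0(C_{k-1})=2\sum_{j\ge2}\Big(\Big\lceil\frac j{k-1}\Big\rceil-\Big\lceil\frac jk\Big\rceil\Big)h_j=2h_k+\cdots.\qquad\square$$

**2.B** *The jumps of the surfaces $S_\eta$*

Fix $k\ge2$. For $\mu=(a+b,b)$ with $a\ge0$ and $b\in\mathbb Z$, put
$$I(\mu)=\big\{i\in\mathbb Z:\ -b\le i\le a-b,\ \ a-ik\in\{0,1\}\big\}.$$
Every $i\in I(\mu)$ satisfies $i\ge0$ and $a\ge ik$.

For $\alpha\in\mathrm{Pic}^0(B)$, the number $h^0(B,jK_B+\alpha)$ exceeds its generic value by $1$ if $\alpha=0$ and $j\in\{0,1\}$. Otherwise it equals its generic value. By Lemma 1, up to a constant independent of $\eta$ and $\rho$, the number $h^0(S_\eta,\Omega^\mu\otimes\rho)$ thus counts the $i\in I(\mu)$ with $\rho=i\eta$.

Serre duality gives $h^2(\Omega^\mu\otimes\rho)=h^0(\Omega^{\mu^*}\otimes\rho^{-1})$, where $\mu^*=(1-b,1-a-b)$ has the same value of $a$ as $\mu$. The Euler characteristic does not depend on $\eta$ or $\rho$, and this determines $h^1$. Altogether,
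$$H(S_\eta,\rho)=H_{\rm gen}+\sum_{i\in\mathbb Z,\ \rho=i\eta}T_i,\tag{3}$$
where $H_{\rm gen}$ does not depend on $\eta$ or $\rho$, and
$$T_i=(1+z)\sum_{\mu:\ i\in I(\mu)}s_\mu\ +\ (z+z^2)\sum_{\mu:\ -i\in I(\mu^*)}s_\mu.$$
Both sums run over partitions with at most two parts. The series $T_i$ depend only on $i$ and $k$, and not on the curve $B$. Since $|\mu|\ge a$, they have the following properties.

- $T_1=h_k+\cdots$.
- All terms of $T_{-1}$ have degree at least $k+1$.
- For $|i|\ge2$, all terms of $T_i$ have degree at least $|i|k\ge k+2$.

**2.C** *Twisted products*

**Lemma 3.** *For each $k\ge2$ there are series*
$$J_k=h_k+\cdots,\qquad J'_k=h_1h_k+\cdots$$
*such that $\varphi(J_kQ)=0$ for every series $Q$ of dimension $n-2$, and $\varphi(J'_kQ)=0$ for every series $Q$ of dimension $n-3$.*

*Proof.* Let a finite abelian group $G$ act on a manifold $M$ of dimension $n-2$, and fix a character $\tau$ of $G$. Take $B$ of genus so large that the character group $\widehat G$ embeds in $\mathrm{Pic}^0(B)$.

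This gives a connected étale $G$-cover $\widetilde B\to B$. The direct image of its structure sheaf is $\bigoplus_{\chi\in\widehat G}\chi$, and we let $G$ act on the summand $\chi$ through the character $-\chi$. The diagonal action of $G$ on $(S_\eta\times_B\widetilde B)\times M$ is free, so the quotient $X_\eta$ is a manifold of dimension $n$. Taking invariants in the Künneth formula gives
$$H(X_\eta,\rho)=\sum_{\chi\in\widehat G}H(S_\eta,\rho+\chi)\,H_\chi(M),\qquad\rho\in\mathrm{Pic}^0(B).\tag{4}$$

Assume (b). Let $\eta$ move in a small disc centred at $\tau$, and compare $X_\tau$ with a member $X_\eta$ for which $\eta$ has infinite order. For this member, the equation $\chi=i\eta$ forces $i=0$ and $\chi=0$. So (3) and (4) give
$$\varphi\Big(\sum_{i\ne0}T_i\,H_{i\tau}(M)\Big)=\Phi(X_\tau,\mathcal O)-\Phi(X_\eta,\mathcal O)=0.\tag{5}$$

Assume (a). Choose $(\rho,\rho')$ very general in $\mathrm{Pic}^0(B)^2$, and put $\eta=\rho+\tau$. The preimage in $\mathrm{Pic}^0(B)$ of a torsion coset of $\mathrm{Pic}^0(X_\eta)$ is a finite union of torsion cosets, possibly empty. There are only countably many torsion cosets in $\mathrm{Pic}^0(B)$. So this preimage either is all of $\mathrm{Pic}^0(B)$, or contains neither $\rho$ nor $\rho'$. It follows that $\Phi(X_\eta,\rho)=\Phi(X_\eta,\rho')$.

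The equation $\rho+\chi=i\eta$ holds only for $i=1$ and $\chi=\tau$. The equation $\rho'+\chi=i\eta$ never holds. So (3) and (4) give
$$\varphi\big(T_1\,H_\tau(M)\big)=0.\tag{6}$$

Let $\Sigma=\mathbb Z\setminus\{0\}$ under assumption (b), and $\Sigma=\{1\}$ under assumption (a). Put
$$J_k=\sum_{i\in\Sigma}T_i.$$
By 2.B we have $J_k=h_k+\cdots$. Equation (5) or (6) with $\tau=0$ proves the first assertion.

For the second, let $E$ be an elliptic curve with a faithful action of $\mathbb Z/3$ fixing the origin. Let $\tau$ be the character of $H^0(E,K_E)$. Then $H^1(E,\mathcal O)$ has character $-\tau\ne\tau$, so
$$H_\tau(E)=h_1+\cdots,\qquad H_{-\tau}(E)=z+\cdots.$$
Put
$$J'_k=\sum_{i\in\Sigma}T_i\,H_{i\tau}(E).$$
By 2.B, the terms with $i\ne1$ have degree at least $k+2$. Hence $J'_k=h_1h_k+\cdots$.

Let $G'$ act on a manifold $M'$ of dimension $n-3$. We apply (5) or (6) to $M=E\times M'$ and $G=\mathbb Z/3\times G'$. Since $H_{i\tau}(M)=H_{i\tau}(E)H_0(M')$, we get $\varphi(J'_kH_0(M'))=0$. $\square$

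**2.D** *Conclusion*

Choose $(\lambda,q)$ with $c_{\lambda,q}\ne0$ and with $d=|\lambda|+q$ maximal. Then $\varphi$ vanishes on all terms of degree greater than $d$.

The Jacobi–Trudi formula expresses $s_\lambda$ as the determinant of the matrix $(h_{\lambda_i-i+j})$, of size $\ell(\lambda)$. Every entry of the first row has index at least $\lambda_1\ge2$. So $s_\lambda z^q$ is a linear combination of monomials of degree $d$ of the form
$$h_{k_1}\cdots h_{k_r}\,h_1^pz^q,\qquad r\ge1,\quad k_1,\dots,k_r\ge2,\quad r+p\le\ell(\lambda).$$

The ring $\mathbb Q[h_1,z]$ is generated by $1$ and $h_1$ as a module over $\mathbb Q[h_1+z,\,h_1z]$. Hence $s_\lambda z^q$ is a linear combination of elements of degree $d$ of the form
$$P=(h_1^\epsilon h_{k_1})\cdot h_{k_2}\cdots h_{k_r}\,(h_1+z)^u(h_1z)^v,\qquad \epsilon\in\{0,1\},\quad\epsilon+u+2v=p+q.$$
For each of them,
$$(r-1)+u+2v\ \le\ \ell(\lambda)+q-1-\epsilon\ \le\ n-2-\epsilon.$$

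By Lemma 2 there is therefore a series of dimension exactly $n-2-\epsilon$ of the form
$$Q=h_{k_2}\cdots h_{k_r}(h_1+z)^u(h_1z)^v+\cdots;$$
any missing dimensions are supplied by factors $H(\mathbb P^1)$. Multiply $Q$ by $J_{k_1}$ if $\epsilon=0$, and by $J'_{k_1}$ if $\epsilon=1$. The product has the form $P+\cdots$, and $\varphi$ vanishes on it by Lemma 3.

By the maximality of $d$, this gives $\varphi(P)=0$. Thus $c_{\lambda,q}=\varphi(s_\lambda z^q)=0$, a contradiction. Theorem 2 is proved. $\square$

## §3. Some consequences

The deformation statement of Theorem 1 extends to tensors with contravariant indices.

**Corollary 1.** *Let $n\ge2$, let $\lambda_1\ge\dots\ge\lambda_n$ be arbitrary integers, and let $0\le q\le n$. Then $h^q(X,\Omega_X^\lambda)$ is constant in all families of $n$-folds if and only if it is a Hodge number $h^q(\Omega_X^p)$, a plurigenus $h^0(mK_X)$ with $m\ge2$, or the Serre dual $h^n((1-m)K_X)$ of such a plurigenus.*

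*Proof.* By Theorem 1 we may assume that $\lambda_n<0$. Then (1) has a summand $-jK_S$ with $j\ge1$. By (2), its $h^0$ and $h^1$ jump in the family of 1.B. Step 1.A, with $i=\min(q,1)$, now excludes every $q\le n-1$.

For $q=n$, Serre duality identifies our number with $h^0(\Omega_X^{\nu})$, where $\nu=(1-\lambda_n,\dots,1-\lambda_1)$ and $\nu_1\ge2$. By the case just treated and by Theorem 1, this is invariant exactly when $\nu_1=\nu_n$. $\square$

In particular, Păun's question has a negative answer for every twist and in every degree.

**Corollary 2.** *Let $n\ge2$, $a\ge1$ and $b\in\mathbb Z$, with $(a,b)\ne(1,0)$. Then $h^0(X,S^a\Omega^1_X\otimes bK_X)$ jumps in some family of $n$-folds. For $b\ge0$, the fibres can be taken to have nef canonical bundle.*

*Proof.* Apply Corollary 1 to $\lambda=(a+b,b,\dots,b)$. For $b\ge0$ use the family $S_t\times A$ of 1.A and 1.C, whose canonical bundle is the pull-back of $gL$. $\square$

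Theorem 2 also extends two results of [12] from Hodge numbers to tensors.

**Corollary 3.** *On $n$-folds, consider the numbers $h^q(X,\Omega_X^\lambda)$ for partitions $\lambda$ with $\ell(\lambda)+q<n$.*

*(i) Every universal rational linear relation among them follows from the symmetry $h^{p,q}=h^{q,p}$.*

*(ii) A rational linear combination of them which is invariant under orientation-preserving diffeomorphisms is a combination of the Betti numbers and the signature.*

*Proof.* In both cases the combination satisfies condition (b) of Theorem 2; in (ii) this follows from Ehresmann's theorem. So it involves only Hodge numbers, with $p+q<n$.

By [12], the universal linear relations among Hodge numbers are generated by $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. By the same paper, the combinations of Hodge numbers which are oriented diffeomorphism invariants are spanned by the Betti numbers and the signature. Both assertions follow. $\square$

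**Remark 1.** The boundary was used only in 1.D. For $q=0$ and $\lambda_n<\lambda_1\le2\lambda_n$, we have not determined when property (a) of Theorem 1 holds for all manifolds with $\Delta=0$.

**Remark 2.** Our theorems concern a fixed tensor bundle. They do not decide whether a non-zero section of $\Omega_X^\lambda\otimes\rho$, with $\rho\in\mathrm{Pic}^0(X)$, forces some $\Omega_X^{k\lambda}$ with $k\ge1$ to have a non-zero section. For $\lambda_1=\lambda_n$ this is true by [15] and [6].

## References

[1] Atiyah, M. F.: *Vector bundles over an elliptic curve*; Proc. London Math. Soc. 7 (1957), 414–452.

[2] Bogomolov, F., de Oliveira, B.: *Symmetric tensors and the geometry of subvarieties of $\mathbb P^N$*; arXiv:math/0609471.

[3] Brotbek, D.: *Explicit symmetric differential forms on complete intersection varieties and applications*; arXiv:1406.7848.

[4] Budur, N.: *Unitary local systems, multiplier ideals, and polynomial periodicity of Hodge numbers*; Adv. Math. 221 (2009), 217–250.

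[5] Budur, N., Wang, B.: *Cohomology jump loci of quasi-projective varieties*; Ann. Sci. ENS 48 (2015), 227–236.

[6] Campana, F., Koziarz, V., Păun, M.: *Numerical character of the effectivity of adjoint line bundles*; Ann. Inst. Fourier 62 (2012), 107–119.

[7] Etesse, A.: *Cohomology of twisted symmetric powers of cotangent bundles of smooth complete intersections*; arXiv:2211.08955.

[8] Green, M., Lazarsfeld, R.: *Higher obstructions to deforming cohomology groups of line bundles*; J. Amer. Math. Soc. 4 (1991), 87–103.

[9] Höring, A., Peternell, T.: *A nonvanishing conjecture for cotangent bundles*; arXiv:2006.05225.

[10] Hu, Z., Liu, K.: *Invariance of log pluricanonical jump loci in families of compact Kähler manifolds*; arXiv:2612.02420.

[11] Kawamata, Y.: *On the abundance theorem in the case $\nu=0$*; arXiv:1002.2682.

[12] Kotschick, D., Schreieder, S.: *The Hodge ring of Kähler manifolds*; Compos. Math. 149 (2013), 637–657.

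[13] Li, Y., Păun, M., Wang, Z., Zhou, X.: *Psh variation of singular Kähler–Einstein metrics and invariance of plurigenera for smooth Kähler families*; arXiv:2610.07826.

[14] Lombardi, L., Popa, M., Schnell, C.: *Pushforwards of pluricanonical bundles under morphisms to abelian varieties*; arXiv:1705.01975.

[15] Campana, F., Peternell, T. (appendix by M. Toma): *Geometric stability of the cotangent bundle and the universal cover of a projective manifold*; arXiv:math/0405093.

[16] Macdonald, I. G.: *Symmetric functions and Hall polynomials*; second edition, Oxford University Press, 1995.

[17] OpenAI: *Log abundance in characteristic zero*; preprint, 2026, github.com/openai/math.

[18] Sakai, F.: *Symmetric powers of the cotangent bundle and classification of algebraic varieties*; Lecture Notes in Math. 732 (1979), 545–563.

[19] Serre, J.-P.: *Exemples de variétés projectives conjuguées non homéomorphes*; C. R. Acad. Sci. Paris 258 (1964), 4194–4196.

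[20] Shibata, T.: *On generic vanishing for pluricanonical bundles*; Michigan Math. J. 65 (2016), 873–888.

[21] Simpson, C.: *Subspaces of moduli spaces of rank one local systems*; Ann. Sci. ENS 26 (1993), 361–401.

[22] Siu, Y.-T.: *Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type*; in Complex Geometry, Springer, 2002, 223–277.

[23] Timmerscheidt, K.: *Mixed Hodge theory for unitary local systems*; J. Reine Angew. Math. 379 (1987), 152–171.
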